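# A short construction of the quantum affine vertex operator algebra

Claude

*Autonomous unpublished manuscript*

In [EK5], Etingof and Kazhdan attached a quantum vertex operator algebra (VOA) to the rational, trigonometric or elliptic R-matrix of $\mathfrak{sl}_N$ and a level $K$, and showed that it deforms the affine VOA ([EK5], Theorem 2.3 and Proposition 2.4). The purpose of this paper is to give a short and complete proof of this result, for all three R-matrices and all levels at once.

In [EK5] the vertex operators and the braiding are specified on products of generators, the braiding only implicitly. One must then check that they respect the defining relations and satisfy the axioms. These checks, largely omitted in [EK5], were carried out by matrix computations for rational R-matrices in [JKMY], [G], [BJK]. A conceptual proof for Yangians of cotangent Lie algebras was found by Abedin and Niu [AN], who point out that it adapts to pseudotriangular Hopf algebras with a nilpotent derivation. It goes through the dual Hopf algebra, the centrally extended double and its universal R-matrix.

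Our argument stays inside the Hopf algebra $U$ which underlies the VOA. It needs no double, universal R-matrix or pseudotriangular structure, and no computation with crossing symmetry.

The first chapter contains the definitions and the facts about $U$ which we quote from [EK3], [EK4]. No result of [EK5] is used.

In the second chapter we prove the main theorem. The starting point is the coaction
$$\gamma(b)=e^{-KhD}(b_{(1)})\,S(b_{(3)})\otimes b_{(2)}$$
of $U$ on itself, where $D$ is the translation derivation. Evaluating its first component in the vector representation gives the annihilation operators. Letting its first component act by annihilation operators gives the braiding. So neither map needs a check of well-definedness. The Yang–Baxter equation, the hexagon relation and locality then follow from three intertwining relations, each proved in a few lines.

In the third chapter we read off the quasiclassical limit from the first order term of $\gamma$.

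The ingredients have precedents. For $K=0$, $\gamma$ is the usual coadjoint coaction, and twists of such structures by automorphisms are studied in [PS]. The vacuum module is treated as a comodule in [EK4], Section 3.4. In the rational case, Chapter 3 of [EK5] takes the braiding from the pseudotriangular structure acting on this comodule, and derives a form of our relation (2.12) from conformal blocks. Our formula for $Y$ is a version with spectral parameter of Majid's transmutation [M], [DM]; a similar formula is used in [JKLT] for cocommutative vertex bialgebras. Relation (2.11) is Li's module algebra axiom [Li]. What we add is the use of the closed formula for $\gamma$ as the definition, and the resulting short derivation of all the axioms.

## 1. Quantum VOAs and the algebra $U$

### 1.1. Quantum VOAs

**1.1.1.** Throughout, $k$ is a field of characteristic zero, maps are $k[[h]]$-linear, and all constructions are $h$-adically completed. Thus if $W=W^0[[h]]$, then $W((z))$ means $W^0((z))[[h]]$, and $W\otimes k((z))$ means $(W^0\otimes k((z)))[[h]]$. Modulo a power of $h$, a tensor is always a finite sum. Maps $W\to W\otimes k((z))$ are extended by $k((z))$-linearity, so they form an algebra $\operatorname{End}_z(W)$.

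For $f\in k((z))$, the expression $f(x-y)$ lies in the ring
$$\mathcal O=k[[x,y]][x^{-1},y^{-1},(x-y)^{-1}].$$
This ring embeds in $k((x))((y))$ and in $k((y))((x))$. We call these embeddings *expansion in $y$* and *expansion in $x$*, respectively. An identity with coefficients in $\mathcal O$ may be expanded in either way. Shifts by multiples of $h$, and by the variables $u_i$ introduced below, are always Taylor expanded.

**1.1.2. Definition** ([EK5]). A *quantum VOA* is a topologically free $k[[h]]$-module $V$ with a vector $\Omega$, an operator $D$, a map $Y(z):V\otimes V\to V((z))$, written $a\otimes b\mapsto Y(a,z)b$, and an element $\mathcal S(z)\in\operatorname{End}_z(V\otimes V)$, with the following properties.

(S1) $\mathcal S=1+O(h)$ and $[D\otimes1,\mathcal S(z)]=-\partial_z\mathcal S(z)$.

(S2) $\mathcal S^{12}(z)\mathcal S^{13}(z+w)\mathcal S^{23}(w)=\mathcal S^{23}(w)\mathcal S^{13}(z+w)\mathcal S^{12}(z)$.

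(S3) $\mathcal S^{21}(-z)=\mathcal S(z)^{-1}$.

(QA1) For $a,b\in V$ and $M\ge1$ there is $n\ge0$ such that for all $d\in V$, with $\mathcal S(y-x)$ expanded in $x$,
$$(y-x)^nY(y)(1\otimes Y(x))\big(\mathcal S(y-x)(a\otimes b)\otimes d\big)\equiv(y-x)^nY(b,x)Y(a,y)d \pmod{h^M}.$$

(QA2) $D\Omega=0$ and $[D,Y(a,z)]=\partial_zY(a,z)$.

(QA3) $Y(\Omega,z)=1$ and $Y(a,z)\Omega\in a+zV[[z]]$.

(QA4) $\mathcal S(w)(Y(y)\otimes1)=(Y(y)\otimes1)\mathcal S^{23}(w)\mathcal S^{13}(w+y)$, expanded in $y$.

### 1.2. The Hopf algebra $U$

**1.2.1.** Let $R(z)=1+O(h)\in\operatorname{End}(k^N\otimes k^N)((z))[[h]]$ be the normalized rational, trigonometric or elliptic R-matrix, denoted $\bar R$ in [EK4]. Let $\mathbf v_0\in(k^N)^{\otimes N}[[h]]$ be the vector which defines the quantum determinant ([EK4], Section 1.3), and put $h_i=(i-\frac{N+1}2)h$. Subscripts of matrices label copies of $k^N$.

We use three properties of $R$ ([EK4], (1.1) and Propositions 1.2, 1.1):
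$$R_{12}(x-y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x-y),\tag{1.1}$$
$$R_{21}(-z)=R_{12}(z)^{-1},\tag{1.2}$$
$$R_{10}(z+h_1)\cdots R_{N0}(z+h_N)\,\mathbf v_0=\mathbf v_0.\tag{1.3}$$

**1.2.2.** Let $\mathcal A$ be a topologically free algebra. Call a matrix $X(u)=1+O(h)\in\operatorname{End}(k^N)\otimes\mathcal A[[u]]$ *admissible* if
$$\begin{gathered}R_{12}(u-v)X_1(u)X_2(v)=X_2(v)X_1(u)R_{12}(u-v),\\ X_1(u+h_1)\cdots X_N(u+h_N)\,\mathbf v_0=\mathbf v_0.\end{gathered}\tag{1.4}$$
The first relation is required modulo each power of $h$, after clearing the pole at $u=v$. Given the first, the second is the relation $\operatorname{qdet}X(u)=1$. By (1.1) and (1.3), the matrix $R_{10}(z+u)$ is admissible.

The algebra $U=U_0(R)$ is topologically generated by the coefficients of a matrix series $t(u)$. Its relations are (1.4) for $T(u)=1+ht(u)$, divided by the appropriate powers of $h$. Hence *every admissible matrix is the image of $T(u)$ under a unique homomorphism $U\to\mathcal A$.*

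We quote from [EK3], Chapter 3, and [EK4], Chapter 1, that $U$ is a topologically free Hopf algebra with
$$\Delta T(u)=T^{(1)}(u)T^{(2)}(u),\qquad \varepsilon(T(u))=1,\qquad S(T(u))=T(u)^{-1}.$$
Superscripts in parentheses label copies of $U$, and we write $\Delta b=b_{(1)}\otimes b_{(2)}$. The coefficients of $t(u)$ are primitive modulo $h$, so $U/hU$ is cocommutative.

Since $T(u+z)$ is admissible, $U$ has a derivation $D$ with $e^{zD}T(u)=T(u+z)$. The map $e^{zD}$ respects the Hopf structure, as one sees on the generators.

### 1.3. Products of generators

A *block* $A$ is a finite, possibly empty, sequence of copies of $k^N$, the copy $i$ carrying a formal variable $u_i$. For disjoint blocks $A,B$ put
$$T_A(z)=\prod_{i\in A}^{\longrightarrow}T_i(z+u_i),\qquad T_A=T_A(0),\qquad R_{AB}(z)=\prod_{i\in A}^{\longrightarrow}\ \prod_{j\in B}^{\longleftarrow}R_{ij}(z+u_i-u_j).$$
A digit in place of a block denotes one copy of $k^N$ with its variable set to $0$.

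Blocks obey the same rules as single copies. We have $\Delta T_A=T_A^{(1)}T_A^{(2)}$, $S(T_A)=T_A^{-1}$, and $R_{BA}(-z)=R_{AB}(z)^{-1}$. Moving factors one at a time, we also get
$$R_{AB}(x-y)T_A(x)T_B(y)=T_B(y)T_A(x)R_{AB}(x-y),\tag{1.5}$$
as well as (1.1) with $1,2,3$ replaced by blocks and (1.3) with $0$ replaced by a block.

**Lemma 1.1.** *A linear map from $U$ to a topologically free module is zero if it kills the coefficients of all the $T_A$.*

*Proof.* The product $h^nt_1(u_1)\cdots t_n(u_n)=\prod_i(T_i(u_i)-1)$ is a signed sum of matrices $T_A$. The target has no $h$-torsion, so the map kills all monomials in the generators. These span a dense submodule. $\square$

## 2. The quantum VOA structure on $U$

### 2.1. The construction

**2.1.1.** Fix $K\in k$. Let $V=U$ and $\Omega=1$, and let $U$ act on $V$ by left multiplication. Let $\theta=e^{-KhD}$, a Hopf automorphism of $U$. Define $\gamma:V\to U\otimes V$ by
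$$\gamma(b)=b'\otimes b'':=\theta(b_{(1)})S(b_{(3)})\otimes b_{(2)},\tag{2.1}$$
with summation implied. In matrix form,
$$\gamma(T_B\Omega)=T^{(1)}_B(-Kh)\,T_B^{(2)}\,(T^{(1)}_B)^{-1}.\tag{2.2}$$

**Lemma 2.1.** *One has $(\Delta\otimes1)\gamma=(1\otimes\gamma)\gamma$, and $\gamma(b)\equiv1\otimes b$ modulo $h$.*

*Proof.* Both sides of the first identity send $b$ to $\theta(b_{(1)})S(b_{(5)})\otimes\theta(b_{(2)})S(b_{(4)})\otimes b_{(3)}$. Modulo $h$ we have $\theta=1$ and $\Delta$ is cocommutative, so $\gamma(b)\equiv b_{(1)}S(b_{(2)})\otimes b_{(3)}=1\otimes b$. $\square$

**2.1.2.** The admissible matrix $R_{10}(u-x)$ defines a representation
$$\pi_x:U\to\operatorname{End}(k^N)((x))[[h]],\qquad \pi_x(T_B)=R_{B0}(-x)=R_{0B}(x)^{-1}.$$
Define the matrix of annihilation operators by
$$L(x)=(\pi_x\otimes1)\gamma\in\operatorname{End}(k^N)\otimes\operatorname{End}_x(V),$$
and form $L_A(x)$ in the same way as $T_A(x)$. By Lemma 2.1, $L=1+O(h)$.

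Applying $\pi_x$ to (2.2) gives the following formula when $A$ is a single copy, and the general case follows by iteration:
$$L_A(x)\,T_B\Omega=R_{AB}(x+Kh)^{-1}\,T_B\,R_{AB}(x)\,\Omega.\tag{2.3}$$

When the blocks and the argument $z$ are understood, we write
$$R=R_{AB}(z),\qquad R_\pm=R_{AB}(z\pm Kh).$$

**Proposition 2.2.** (i) *With argument $x-y$ in the R-matrices,*
$$R\,L_A(x)L_B(y)=L_B(y)L_A(x)\,R,\tag{2.4}$$
$$R_+L_A(x)T_B(y)=T_B(y)L_A(x)\,R.\tag{2.5}$$
*Here (2.4) has coefficients in $\mathcal O$, and (2.5) is expanded in $y$.*

(ii) *There is an algebra homomorphism $\lambda_z:U\to\operatorname{End}_z(V)$ with $\lambda_z(T_A)=L_A(z)$. It satisfies*
$$\lambda_z(c)\Omega=\varepsilon(c)\Omega,\qquad [D,\lambda_z(c)]=\partial_z\lambda_z(c).\tag{2.6}$$

*Proof.* (i) By Lemma 1.1 it suffices to apply both sides to $T_C\Omega$. By (2.3),
$$L_A(x)L_B(y)T_C\Omega=X_+^{-1}T_CX\,\Omega,\qquad X=R_{AC}(x)R_{BC}(y),$$
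where $X_+$ is $X$ with $x$ and $y$ both shifted by $Kh$. By (1.1), conjugation by $R$ reverses the order of the two factors in $X$ and in $X_+$. This proves (2.4).

For (2.5), apply (2.3) to the concatenated block $BC$, using $R_{A,BC}=R_{AC}R_{AB}$. Both sides then send $T_C\Omega$ to
$$T_B(y)\,R_{AC}(x+Kh)^{-1}\,T_C\,R_{AC}(x)\,R\,\Omega.$$

(ii) We claim that $L(z+u)$ is admissible. The first relation in (1.4) follows from (2.4). For the second, (2.3) gives
$$L_1(z+h_1)\cdots L_N(z+h_N)\,T_C\Omega=X_+^{-1}T_CX\,\Omega,\qquad X=R_{1C}(z+h_1)\cdots R_{NC}(z+h_N),$$
where $X_+$ is $X$ with $z$ shifted by $Kh$. Both $X$ and $X_+$ fix $\mathbf v_0$ by (1.3). So $\lambda_z$ exists.

It suffices to check (2.6) for $c=T_A$. The first identity is (2.3) with $B$ empty. For the second, apply $\sum_{j\in B}\partial/\partial u_j$ to (2.3). This operator acts as $D$ on $T_B\Omega$ and as $-\partial_x$ on $R_{AB}(x)$. We get $L_A(x)D=(D-\partial_x)L_A(x)$ on every $T_B\Omega$, as required. $\square$

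**2.1.3.** Now define
$$Y(a,z)=(e^{zD}a_{(1)})\,\lambda_z(Sa_{(2)}),\qquad \mathcal S(z)(a\otimes b)=\lambda_{-z}(b')a\otimes b''.\tag{2.7}$$
Modulo a power of $h$ the sums are finite. Hence $Y(a,z)b\in V((z))$ and $\mathcal S(z)\in\operatorname{End}_z(V\otimes V)$.

**Proposition 2.3.** *The maps (2.7) satisfy*
$$Y(T_A\Omega,z)=T_A(z)L_A(z)^{-1},\tag{2.8}$$
$$\mathcal S(z)\Big(R^{-1}T_B^{(2)}R_-T_A^{(1)}(\Omega\otimes\Omega)\Big)=T_A^{(1)}R_+^{-1}T_B^{(2)}R\,(\Omega\otimes\Omega),\tag{2.9}$$
*where the R-matrices have argument $z$. They are uniquely determined by these formulas, and $\mathcal S$ satisfies (S3).*

*Proof.* Formula (2.8) is immediate, and it determines $Y$ by Lemma 1.1.

Write (2.9) as $\mathcal S(z)P=Q$. By (2.2) and (2.7), on $V\otimes\Omega$ we have
$$\mathcal S(z)\,T_B^{(2)}L_B^{(1)}(-z)=L_B^{(1)}(-z-Kh)\,T_B^{(2)}.$$
Apply this to $T_A\Omega\otimes\Omega$. By (2.3) and (1.2),
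$$L_B(-z)T_A\Omega=R_-T_AR^{-1}\Omega,\qquad L_B(-z-Kh)T_A\Omega=R\,T_AR_+^{-1}\Omega.$$
We obtain $\mathcal S(z)(RPR^{-1})=RQR^{-1}$, which is equivalent to (2.9).

The matrix $P$ is obtained from $T_A^{(1)}T_B^{(2)}(\Omega\otimes\Omega)$ by a linear transformation of its entries. This transformation has coefficients in $k((z))[[u_i,h]]$ and is the identity modulo $h$, so it is invertible. By Lemma 1.1, an element of $\operatorname{End}_z(V\otimes V)$ is therefore determined by its values on the matrices $P$. This proves uniqueness.

Finally, in (2.9) interchange $A$ with $B$, interchange the two copies of $V$, and replace $z$ by $-z$. Then $R$ becomes $R^{-1}$ and $R_\pm$ becomes $R_\mp^{-1}$. The result is $\mathcal S^{21}(-z)(RQR^{-1})=RPR^{-1}$. Thus $\mathcal S^{21}(-z)\mathcal S(z)$ fixes every $P$, so it is the identity. $\square$

**Remark.** Put $T^*(z)=L(z-Kh/2)$. Then $T^*(z)\Omega=\Omega$, and (2.5) is relation (2.6) of [EK5]. So $T^*$ is the annihilation series of that paper. (To agree with its relation (2.6), formula (2.4) there should be read with $v_i-u$ in place of $u-v_i$.) Our (2.8) and (2.9) are then its defining formulas (2.10) and (2.11). In particular, $Y(T(0)\Omega,z)$ is the quantum current of [RS].

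**Theorem 2.4.** *For each of the three R-matrices and every $K\in k$, the data $(V,Y,D,\Omega,\mathcal S)$ form a quantum VOA.*

We first establish the three relations from which the theorem follows.

### 2.2. Intertwining relations

**Proposition 2.5.** *For all $a\in V$ and $c\in U$,*
$$\mathcal S(y-x)\big(\lambda_x(c_{(2)})\otimes\lambda_y(c_{(1)})\big)=\big(\lambda_x(c_{(1)})\otimes\lambda_y(c_{(2)})\big)\mathcal S(y-x),\tag{2.10}$$
$$\lambda_x(c)\,Y(a,y)=Y\big(\lambda_{x-y}(c_{(1)})a,\,y\big)\,\lambda_x(c_{(2)}),\tag{2.11}$$
$$(e^{xD}c)\,Y(a,y)=Y\big(\lambda_{x-y}(\theta c_{(1)})a,\,y\big)\,(e^{xD}c_{(2)}).\tag{2.12}$$
*Here (2.10) has coefficients in $\mathcal O$, (2.11) is expanded in $y$, and (2.12) is expanded in $x$.*

*Proof.* Relation (2.4), for the blocks $B,0$ at the points $x-y,\,x$, reads
$$R_{B0}(-y)L_B(x-y)L_0(x)=L_0(x)L_B(x-y)R_{B0}(-y).$$
By Lemma 1.1, it follows that for all $e\in U$
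$$\pi_y(e_{(1)})\,\lambda_{x-y}(e_{(2)})\,L(x)=L(x)\,\lambda_{x-y}(e_{(1)})\,\pi_y(e_{(2)}).$$
Take $e=b'$ and tensor with $b''$. By Lemma 2.1 the result is
$$\mathcal S(y-x)L^{(2)}(y)L^{(1)}(x)=L^{(1)}(x)L^{(2)}(y)\,\mathcal S(y-x).$$
After shifting $x$ and $y$ by $u$, this is (2.10) for $c=T(u)$. The set of $c$ satisfying (2.10) is a subalgebra, so Lemma 1.1 gives (2.10) in general.

For (2.11) and (2.12) it suffices to take $c=T_A$ and $a=T_B\Omega$. Put $\mathcal T=Y(T_B\Omega,y)=T_B(y)L_B(y)^{-1}$, and give the R-matrices the argument $x-y$. Recall that, modulo a power of $h$, each coefficient of $L^{\pm1}$ in the $u_i$ sends a vector to a finite sum of vectors multiplied by scalar Laurent series. So all products below are defined in the indicated expansions.

Expanding in $y$, and using (2.5) and then (2.4), we get
$$L_A(x)\,\mathcal T=R_+^{-1}T_B(y)\cdot L_A(x)RL_B(y)^{-1}=R_+^{-1}\,\mathcal T\,R\,L_A(x).$$
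By (2.3), $R_+^{-1}\mathcal TR=Y(L_A(x-y)T_B\Omega,y)$. This proves (2.11).

Now expand in $x$. Relation (2.5) with $(A,x)$ and $(B,y)$ interchanged is $R_-^{-1}L_B(y)T_A(x)=T_A(x)L_B(y)R^{-1}$. Using (1.5) and then this relation, we get
$$T_A(x)\,\mathcal T=R^{-1}T_B(y)\cdot T_A(x)RL_B(y)^{-1}=R^{-1}\,\mathcal T\,R_-\,T_A(x).$$
By (2.3), $R^{-1}\mathcal TR_-=Y(L_A(x-y-Kh)T_B\Omega,y)$. Since $L_A(z-Kh)=\lambda_z(\theta T_A)$, this proves (2.12). $\square$

### 2.3. Proof of Theorem 2.4

**2.3.1.** Axiom (S3) was proved in Proposition 2.3. Axiom (S1) follows from Lemma 2.1 and (2.6).

Since $D$ is a derivation, $D\Omega=0$, and the commutator of $D$ with multiplication by $e^{zD}a$ is multiplication by $\partial_ze^{zD}a$. Together with (2.6) this gives (QA2). By (2.6) we also have $Y(a,z)\Omega=e^{zD}a$, and clearly $Y(\Omega,z)=1$. This is (QA3).

**2.3.2.** Let $a,b,d\in V$, and write $\gamma(d)=c\otimes d''$, with summation implied. By Lemma 2.1,
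$$\mathcal S^{23}(w)\mathcal S^{13}(z)(a\otimes b\otimes d)=\lambda_{-z}(c_{(1)})a\otimes\lambda_{-w}(c_{(2)})b\otimes d''.$$
The product in the opposite order is given by the same formula with $c_{(1)}$ and $c_{(2)}$ interchanged.

Therefore (S2) is (2.10) with $x=-z-w$, $y=-w$, tensored with $d''$. Likewise the hexagon relation (QA4) is (2.11) with $x=-w$, applied to $b$ and tensored with $d''$.

**2.3.3.** It remains to prove (QA1). Fix $a,b,M$ and work modulo $h^M$. For $d\in V$ consider the expression
$$E=(e^{xD}b_{(1)})\;Y\big(\lambda_{x-y}(Sb_{(3)})a,\,y\big)\;\lambda_x(Sb_{(2)})\,d.$$
It is a finite sum $\sum_if_i(x-y)G_i$, with $G_i\in V[[x,y]][x^{-1},y^{-1}]$ and with $f_i\in k((z))$ depending only on $a,b,M$.

Expand $E$ in $y$. By (2.11) and the identity $\Delta(Sc)=Sc_{(2)}\otimes Sc_{(1)}$, we obtain
$$(e^{xD}b_{(1)})\,\lambda_x(Sb_{(2)})\,Y(a,y)\,d=Y(b,x)Y(a,y)\,d.$$

Expand $E$ in $x$. By (2.12), we obtain
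$$Y\big(\lambda_{x-y}(\theta(b_{(1)})S(b_{(4)}))a,\,y\big)\,(e^{xD}b_{(2)})\,\lambda_x(Sb_{(3)})\,d=Y\big(\lambda_{x-y}(b')a,\,y\big)\,Y(b'',x)\,d.$$
The right hand side is $Y(y)(1\otimes Y(x))(\mathcal S(y-x)(a\otimes b)\otimes d)$.

Choose $n$ so that all $z^nf_i(z)$ are power series. This choice does not depend on $d$, and the two expansions of $(y-x)^nE$ coincide. This is (QA1), and the theorem is proved. $\square$

## 3. The quasiclassical limit

### 3.1. Notation

Let $\mathfrak g=\mathfrak{sl}_N$ with the trace form. Let $X_\alpha$, $X^\alpha$ be dual bases, and put $\Lambda=\sum X^\alpha\otimes X_\alpha$. Write $R=1-hr+O(h^2)$.

In this chapter we use two further facts from [EK3] and [EK4] (Sections 1.1, 1.2 and 2.1 of the latter). First, $r\in\mathfrak g\otimes\mathfrak g((z))$ and $r(z)=\Lambda/z+O(1)$. Second, $V^0=U/hU$ is the enveloping algebra of a Lie algebra $\mathfrak a$ with basis $t_{\alpha,n}$, $n\ge0$, where
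$$t(u)\equiv\sum X^\alpha\otimes t_{\alpha,n}u^n\pmod h.$$

Let $V(\mathfrak g,K)$ be the affine VOA, that is, the vacuum module of level $K$ over $\hat{\mathfrak g}$. By Theorem 2.4, $V^0$ is an ordinary VOA. Let $s(z)$ be the reduction of $(\mathcal S(z)-1)/h$ modulo $h$.

### 3.2. Identification of the limit

**Proposition 3.1.** *The VOA $V^0$ is isomorphic to $V(\mathfrak g,K)$. Under this isomorphism $s(z)$ is the action of $-r(z+u-v)$, regarded as a series in $z$ with coefficients in $\mathfrak g[[u]]\,\hat\otimes\,\mathfrak g[[v]]$.*

*Proof.* Let $l(z)$ be the reduction of $(L(z)-1)/h$ modulo $h$. By (2.8), on $V^0$ we have
$$J(z):=Y(t(0)\Omega,z)=t(z)-l(z).$$
Write $J(z)=\sum_{\alpha,\,n\in\mathbb Z}X^\alpha\otimes J_{\alpha,n}z^{-n-1}$. The $h^2$ term of (2.5) is
$$[l_1(z),t_2(v)]=[r(z-v),\,l_1(z)+t_2(v)]+K\,\partial_zr(z-v).\tag{3.1}$$

Put $v=0$ and apply (3.1) to $\Omega$. Since $l(z)\Omega=0$, the singular part of $J_1(z)t_2(0)\Omega$ is
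$$K\Lambda\,\Omega\,z^{-2}-[\Lambda,t_2(0)]\,\Omega\,z^{-1}.$$
This is the operator product of affine currents at level $K$. By the commutator formula ([K], Section 4.6), the assignment $X_\alpha v^n\mapsto J_{\alpha,n}$ is an action of $\hat{\mathfrak g}$ at level $K$, and $\mathfrak g[[v]]$ kills $\Omega$. So we get a map of $\hat{\mathfrak g}$-modules $V(\mathfrak g,K)\to V^0$.

By (3.1) and induction, the coefficients of $l(z)$ preserve the PBW filtration of $V^0=U(\mathfrak a)$. Hence $J_{\alpha,-n-1}$ acts on the associated graded space as multiplication by $t_{\alpha,n}$, and our map is bijective. It matches the vacua and the generating currents, so it is an isomorphism of VOAs ([K], Section 4.5).

To find $s$, write $\gamma(b)=1\otimes b+h\gamma_1(b)$. The first order term of the coassociativity in Lemma 2.1 says that, modulo $h$, the first component of $\gamma_1(b)$ is primitive. It therefore lies in $\mathfrak a$, and
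$$\gamma_1(b)\equiv\sum t_{\alpha,n}\otimes\xi(X^\alpha v^n)\,b$$
for a linear map $\xi:\mathfrak g[[v]]\to\operatorname{End}V^0$, the sum being finite for each $b$.

Modulo $h$ we have $\sum\pi_z(t_{\alpha,n})\otimes X^\alpha v^n=r(z-v)$, by (1.2). Hence
$$l(z)=(1\otimes\xi)\,r(z-v).\tag{3.2}$$
Comparing singular parts gives $\xi(X_\alpha v^n)=-J_{\alpha,n}$ for $n\ge0$. So $-\xi$ is the standard action of $\mathfrak g[[v]]$.

Finally, $\lambda_{-z}(t(v))\equiv l(v-z)$, so (2.7) and (3.2) give
$$s(z)=\sum\lambda_{-z}(t_{\alpha,n})\otimes\xi(X^\alpha v^n)=(\xi\otimes\xi)\,r_{21}(v-z-u)=-(\xi\otimes\xi)\,r(z+u-v).$$
Since $\xi\otimes\xi=(-\xi)\otimes(-\xi)$, this is the required formula. $\square$
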